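# Flavor Democracy, the LHC and Cosmology Call for Heavy Vector Like Leptons

Claude

*Autonomous unpublished manuscript*

## Abstract

Vector-like leptons (VLLs) and quarks (VLQs) can reconcile flavor democracy with the large top mass. Dağlı, Sultansoy and Toy recently argued that, once right-handed neutrinos are included, a lightest neutral VLL decaying only to $Z\nu$ and $h\nu$ is not excluded by the LHC. For three degenerate states they obtained a limit of 575 GeV. We show that such a neutral lepton always has a nearly degenerate charged partner, and that the pair gives the signal of a higgsino decaying to a massless bino. Published ATLAS data then exclude one doublet from about 450 to 900 GeV, and ATLAS and CMS data exclude three degenerate doublets from 300 to about 1060 GeV. In standard cosmology with Dirac neutrinos, three doublets that decay to their own right-handed neutrinos give $\Delta N_{\rm eff}>0.117$, above the current limit, for any mass below the reheating temperature. Combining the two kinds of data excludes three degenerate doublets from 150 GeV to 1.04 TeV for arbitrary branching ratios. We also derive a mass–mixing inequality that puts the heaviest democratic VLL above 3.7 TeV and the heaviest VLQ above 3.0 TeV.

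## 1 Introduction

The Standard Model (SM) accommodates the fermion masses but does not explain them. Flavor democracy [1] starts from equal Yukawa couplings within each charge sector. If the coupling is also common to all sectors, three chiral families give $m_t=m_b=m_\tau$. Iso-singlet down-type VLQs and iso-doublet VLLs remove this prediction [2, 3].

Searches for doublet VLLs use the Restricted Model, in which the doublet $(N,E)$ decays only to charged leptons [4]. They exclude electron and muon partners from 150 GeV to 1220 and 1270 GeV [5], and tau partners from 100 to 1045 GeV [6]. The General Model [2, 3] adds light right-handed neutrinos, which open the decays $N\to Z\nu,\ h\nu$ and $E\to W\nu$. Ref. [3] studied $N\bar N$ production alone and found that the lightest $N$ escapes exclusion if it decays only through neutral currents. Earlier multilepton limits for free branching ratios also left large gaps [7], and VLL decays to a sterile neutrino have been considered in sensitivity studies [8].

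We build on two known facts. A vector-like doublet with a singlet fermion has the structure of the higgsino–bino system [9]. Thermalized right-handed neutrinos contribute to $N_{\rm eff}$ [10, 11]. To our knowledge, neither has been used to constrain the General Model. Table 1 summarizes the outcome. All experimental inputs are published numbers, and no simulation is used.

| Case | Ref. [3] | This work (95% CL) |
|---|---|---|
| Lightest $N$, neutral currents only | not excluded | 450–900 GeV excluded |
| Three degenerate $N$, neutral currents only | excluded below 575 GeV | 300–1060 GeV excluded by the LHC; all higher masses by $N_{\rm eff}$ |
| Three degenerate doublets, any branching ratios | no limit given | 150–1040 GeV excluded by the LHC and $N_{\rm eff}$ |
| Heaviest democratic partners | no limit given | $m_L>3.7$ TeV, $m_Q>3.0$ TeV |

*Table 1: Main results. The assumptions behind each row are stated in Sections 2, 4 and 5.*

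Section 2 treats the democratic mass matrices, and Section 3 the spectrum of the General Model. The LHC limits are derived in Section 4 and the cosmological ones in Section 5. Section 6 concludes.

## 2 Flavor Democracy and Vector Like Fermions

### 2.1 Masses in the Democratic Limit

With $n$ vector-like families, the down-type mass matrix is

$$\mathcal M=\begin{pmatrix}m\\ \mu\end{pmatrix}.\tag{1}$$

The $3\times(3+n)$ block $m$ comes from the Higgs field, and the $n\times(3+n)$ block $\mu$ contains bare masses. For leptons with $n$ doublets, the adjoint of the mass matrix has the same form, so both cases can be treated together.

In exact democracy $m=m_0J$ and $\mu=MJ$, where $J$ has all entries equal to one and $m_t=3m_0$. Physical masses are singular values. Since $\mathcal M$ has rank one, there is one nonzero mass $m_F$, with mixing angle $\theta$:

$$m_F^2=\Delta^2+n(3+n)M^2,\qquad m_F\sin\theta=\Delta\equiv m_t\sqrt{1+n/3}.\tag{2}$$

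The value $M+m_t$ given in [3] for $n=1$ is the trace of this non-Hermitian matrix. For $M=2$ TeV the physical mass is 4.0 TeV, rather than 2.17 TeV.

### 2.2 Broken Democracy

Now let $\mu$ be arbitrary and assume only that $\|m-m_0J\|\le\epsilon\Delta$ in operator norm. Write the first three rows of the left diagonalizing matrix as $(K,R)$, where $K$ belongs to the three light states. The matrix $X=1-K^\dagger K$ shifts the $Z$ couplings by

$$\delta g_L^{d_i}=\tfrac12X_{ii},\qquad \delta g_R^{\ell_i}=-\tfrac12X_{ii}.\tag{3}$$

We start from the standard identity [12]

$$mm^\dagger=K\hat m_{\rm light}^2K^\dagger+R\hat m_{\rm heavy}^2R^\dagger .\tag{4}$$

Use the polar decomposition $K=U(1-X)^{1/2}$, and let $t_i$ be the $i$-th column of the unitary matrix $U$. Since $RR^\dagger=1-KK^\dagger=UXU^\dagger$, Eq. (4) gives

$$\|m^\dagger t_i\|^2\le m_3^2+m_{\max}^2X_{ii}.$$

Here $m_3$ is the largest light mass and $m_{\max}$ the largest heavy mass.

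Next put $d=(1,1,1)^T/\sqrt3$ and $c_i=|d^\dagger t_i|$, so that $\sum_ic_i^2=1$. The triangle inequality gives $\|m^\dagger t_i\|\ge(c_i-\epsilon)\Delta$. Hence, for $c_i\ge\epsilon$ and any $n$,

$$m_{\max}^2X_{ii}\ \ge\ (c_i-\epsilon)^2\Delta^2-m_3^2 .\tag{5}$$

A small $\epsilon$ is enough to fit the data. For $n=1$, choose the basis in which the democratic combination labels the last column, and take

$$\mathcal M=\begin{pmatrix}C&\Delta\,d\\0&2M\end{pmatrix}.\tag{6}$$

Up to relative corrections of order $m_3^2/M^2$, the light mass matrix is $(1+\Delta^2dd^\dagger/4M^2)^{-1/2}C$. As $C$ is arbitrary, all light masses and mixings are reproduced with $\epsilon\simeq m_3/\Delta\lesssim0.02$. This family saturates Eq. (5) up to terms of relative order $\epsilon$.

### 2.3 Limits from the Z Pole

For quarks, $|V_{tb}|\simeq1$ implies $c_3\simeq1$. For leptons we take $c_3\simeq1$, as in the texture of [3]. We neglect mixing with $d$ and $s$ and extract the limits in the usual way [13].

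LEP and SLD measured $g_R^\tau=0.23274\pm0.00062$ and $R_b=0.21629\pm0.00066$ [14]. The SM values are $0.2321$ and $0.21585$, and Eq. (3) gives $\delta R_b=-0.39X_{bb}$. Therefore

$$X_{\tau\tau}=(-1.3\pm1.2)\times10^{-3},\qquad X_{bb}=(-1.1\pm1.7)\times10^{-3}.$$

With a flat prior on $X\ge0$, the 95% upper limits are $1.8\times10^{-3}$ and $2.7\times10^{-3}$. We insert $\epsilon=0.02$ and, conservatively, a running top mass of 140 GeV in Eq. (5). For every $n\ge1$,

$$m_L^{\max}>3.7\ {\rm TeV},\qquad m_Q^{\max}>3.0\ {\rm TeV}.\tag{7}$$

For $n=1$ these limits apply to the only new states. For $n>1$, the other $n-1$ families get their masses from the breaking of democracy. They may be much lighter, and democracy does not fix their branching ratios. The rest of the paper concerns such states and does not assume democracy.

## 3 Spectrum of the General Model

### 3.1 Mass Matrices and Widths

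Consider $n$ doublets, three light right-handed neutrinos and no other new leptons. A rotation of the doublets diagonalizes the bare masses. Neglecting SM lepton masses,

$$-\mathcal L=M_a\bar L_{aL}L_{aR}+\frac{A_{aj}}{v}\bar L_{aL}\Phi\,e_{jR}+\frac{B_{aj}}{v}\bar L_{aL}\tilde\Phi\,\nu_{jR}+{\rm h.c.},\tag{8}$$

with $v=174$ GeV and $M_1\le M_2\le\dots$. With $M={\rm diag}(M_a)$, the squared masses of the charged and neutral VLLs are the eigenvalues of

$$\mathcal H_E=M^2+AA^\dagger,\qquad \mathcal H_N=M^2+BB^\dagger.\tag{9}$$

For a unit eigenvector $u$ with mass $m$, define $s_\ell=\|A^\dagger u\|/m$ and $s_\nu=\|B^\dagger u\|/m$. These correspond to the angles $s_R^E$ and $s_R^N$ of [3]. To leading order in the mixing, the widths are [2, 4]

$$\begin{aligned}\Gamma(N\to W\ell)&=s_\ell^2\Gamma_0f_W, &\Gamma(N\to Z\nu,\ h\nu)&=\tfrac12s_\nu^2\Gamma_0f_{Z,h},\\ \Gamma(E\to W\nu)&=s_\nu^2\Gamma_0f_W, &\Gamma(E\to Z\ell,\ h\ell)&=\tfrac12s_\ell^2\Gamma_0f_{Z,h}.\end{aligned}\tag{10}$$

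Here $\Gamma_0=m^3/32\pi v^2$, $f_V=(1-r_V)^2(1+2r_V)$, $f_h=(1-r_h)^2$ and $r_X=m_X^2/m^2$.

### 3.2 The Lightest Neutral VLL Has a Charged Partner

Let $u$ and $w$ be the lowest eigenvectors of $\mathcal H_N$ and $\mathcal H_E$, with masses $m_N$ and $m_E$. The variational principle gives $m_E^2\le u^\dagger\mathcal H_Eu$ and $m_N^2\le w^\dagger\mathcal H_Nw$. By Eq. (9),

$$m_E^2\,(s_\ell^2-s_\nu^2)_w\ \le\ m_E^2-m_N^2\ \le\ m_N^2\,(s_\ell^2-s_\nu^2)_u .\tag{11}$$

This holds for any $n$ and involves only the mixings of the two lightest states. If the lightest $N$ has $s_\nu\ge s_\ell$, then $m_E\le m_N$ at tree level. The charged partner therefore cannot be made heavy enough to ignore.

### 3.3 The Neutral-Current Case

The case left open in [3] is that of a lightest doublet whose row of $A$ vanishes. Let $s$ be the norm of the first row of $B$, divided by $M_1$. Then $w$ is the first basis vector and

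$$m_E=M_1,\qquad M_1^2\le m_N^2\le M_1^2(1+s^2).\tag{12}$$

If each doublet mixes only with its own family, as assumed in [3], the other doublets play no role.

Their effect is also small for general flavor structure. Let $S$ bound both $\|M^{-1}A\|$ and $\|M^{-1}B\|$, and let $\eta=1-m_N^2/M_2^2>0$. For $a\ge2$ the eigenvalue equation reads

$$M_au_a=-\frac{M_a^2}{M_a^2-m_N^2}\,(M^{-1}BB^\dagger u)_a .$$

The part $u_\perp$ with $a\ge2$ thus obeys $\|Mu_\perp\|\le Ss_\nu m_N/\eta$. It follows that $s_\ell\le S^2s_\nu/\eta$ and $s_\nu=s\,[1+O(S^2/\eta)]$. We assume either same-family mixing or $S^2\ll\eta$.

We take $10^{-6}\le s\le10^{-2}$, which includes the benchmark $s=0.01$ of [3]. The tree-level splitting in Eq. (12) is then at most 50 MeV for masses up to 1 TeV.

Electroweak loops raise $m_E$ by at most 0.36 GeV, which gives $\Gamma(E\to N+\text{soft particles})\lesssim3\times10^{-14}$ GeV [15]. For $m\ge300$ GeV, Eq. (10) gives $\Gamma(E\to W\nu)>8\times10^{-12}$ GeV. Both states have $c\tau<30\ \mu$m, and

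$${\rm BR}(E\to W\nu)>0.99,\qquad {\rm BR}(N\to Z\nu)=1-{\rm BR}(N\to h\nu)=b\equiv\frac{f_Z}{f_Z+f_h}.\tag{13}$$

Numerically, $b=0.589$, $0.539$ and $0.510$ at 300, 450 and 900 GeV.

## 4 Vector Like Leptons at the LHC

### 4.1 The Doublet as a Higgsino

Write $E=\chi^-$ and $N=(\chi_2+i\chi_3)/\sqrt2$, with Majorana fields $\chi_{2,3}$. The gauge currents become

$$\bar N\gamma^\mu N=i\bar\chi_2\gamma^\mu\chi_3,\qquad \bar E\gamma^\mu N=\tfrac1{\sqrt2}\,\overline{\chi^-}\gamma^\mu(\chi_2+i\chi_3).$$

These are the currents of a pure higgsino. QCD corrections involve only the quark current, so to all orders in $\alpha_s$

$$\sigma_{EE}=\sigma(\chi^+\chi^-),\qquad\sigma_{EN}=\sigma(\chi^\pm\chi_2)+\sigma(\chi^\pm\chi_3),\qquad\sigma_{NN}=\sigma(\chi_2\chi_3).\tag{14}$$

The right-handed neutrino plays the part of a massless bino. Every event contains two bosons and two invisible massless fermions.

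We use two searches in hadronic final states with missing momentum.

**a) ATLAS** [16] excludes higgsinos decaying to a light bino between 450 and 900 GeV, and winos between 400 and 1060 GeV. It scans the neutralino branching ratio to $Z$ and reports only a small model dependence. We compare with its 50% point.

**b) CMS** [17] excludes higgsinos between 300 and 650 GeV for a nearly massless bino, assuming $\chi_2\to Z$ and $\chi_3\to h$.

ATLAS builds its signals by weighting one sample for each boson pair. It treats the kinematics as depending only on the masses, not on the production mode or on $\tan\beta$, and validates this at generator level. We adopt the same approximation. Comparing models then reduces to comparing the weights in Table 2.

| Final state | One VLL doublet | ATLAS higgsino | CMS higgsino |
|---|---|---|---|
| $WW$ | $\sigma_{EE}$ | $\sigma_{EE}$ | $\sigma_{EE}$ |
| $WZ$ | $b\,\sigma_{EN}$ | $\sigma_{EN}/2$ | $\sigma_{EN}/2$ |
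| $Wh$ | $(1-b)\,\sigma_{EN}$ | $\sigma_{EN}/2$ | $\sigma_{EN}/2$ |
| $ZZ$ | $b^2\sigma_{NN}$ | $\sigma_{NN}/4$ | 0 |
| $Zh$ | $2b(1-b)\,\sigma_{NN}$ | $\sigma_{NN}/2$ | $\sigma_{NN}$ |
| $hh$ | $(1-b)^2\sigma_{NN}$ | $\sigma_{NN}/4$ | 0 |

*Table 2: Cross-section weights at equal mass. Ref. [3] used only the last three rows.*

### 4.2 One Doublet

For $b=1/2$ the VLL and ATLAS columns are identical. For the actual $b$, their ratios in the order of Table 2 are

$$\begin{aligned}450\ {\rm GeV}:&\quad1,\ 1.08,\ 0.92,\ 1.16,\ 0.99,\ 0.85,\\900\ {\rm GeV}:&\quad1,\ 1.02,\ 0.98,\ 1.04,\ 1.00,\ 0.96.\end{aligned}$$

The $hh$ state is not targeted by the search. In the targeted channels the deficit is at most 8% at the lower edge and 2% at the upper edge, and it is accompanied by a surplus in the $Z$ channels. To this accuracy in the signal normalization, the ATLAS exclusion applies directly:

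$$450\ {\rm GeV}\lesssim m_N\lesssim900\ {\rm GeV}\quad\text{is excluded.}\tag{15}$$

The CMS result suggests that the exclusion continues down to about 300 GeV. A global fit with binos above 62.5 GeV likewise finds no surviving light higgsinos [18]. Neither matches our signal exactly, so we do not claim that extension for one doublet.

### 4.3 Three Degenerate Doublets

For three doublets with same-family mixing, the VLL column is multiplied by three. For $1/2\le b\le0.59$,

$$3b>\tfrac12,\quad3(1-b)>\tfrac12,\quad3b^2>\tfrac14,\quad6b(1-b)>1,\quad3(1-b)^2>\tfrac14 .$$

The signal exceeds both higgsino benchmarks in every channel. The whole range from 300 to 900 GeV is therefore excluded.

Above 900 GeV we compare with the ATLAS wino model. Its weights are $\sigma_{CC}$ for $WW$ and $\sigma_{CN}/2$ for each of $WZ$ and $Wh$, where $C$ denotes the chargino.

Isospin gives $\sigma_{EN}=\sigma_{CN}/2$. Three doublets thus give at least $0.75\,\sigma_{CN}$ in $WZ$ and $0.73\,\sigma_{CN}$ in $Wh$.

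For $\hat s\gg m_Z^2$, the neutral amplitude for each quark chirality is proportional to $T_3^qT_3^f+t\,Y^qY^f$, with $t=\tan^2\theta_W=0.30$. Hence

$$\frac{\hat\sigma_{EE}}{\hat\sigma_{CC}}=\begin{cases}\frac14\left[(1+t/3)^2+16t^2/9\right]=0.3425,&u\bar u,\\[2pt]\frac14\left[(1-t/3)^2+4t^2/9\right]=0.2125,&d\bar d.\end{cases}\tag{16}$$

The $u\bar u$ luminosity is the larger one, so $3\sigma_{EE}>0.83\,\sigma_{CC}$. Also $\sigma_{CC}<\sigma_{CN}/2$ at these masses [19]. The $WW$ deficit is therefore below $0.09\,\sigma_{CN}$, while the $WZ$ surplus is at least $0.25\,\sigma_{CN}$.

We make one further assumption: in each signal region used in this fit, the $WZ$ efficiency is at least half the $WW$ efficiency. This is mild, since those regions accept both bosons. The surplus then outweighs the deficit, and

$$300\ {\rm GeV}\le m_N\lesssim1060\ {\rm GeV}\quad\text{is excluded for three degenerate doublets.}\tag{17}$$

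## 5 Three Vector Like Families in the Early Universe

The coupling responsible for $N\to Z\nu,\ h\nu$ also produces right-handed neutrinos in the early universe. We consider three doublets with $150\ {\rm GeV}\le M_1\le M_2\le M_3$, and assume the following.

i) Neutrinos are Dirac particles and each doublet mixes with its own family, as in [3].

ii) The universe is radiation dominated from temperatures above $M_3$, with no later entropy injection.

iii) The only other new states are up to three iso-singlet VLQs, none lighter than $M_3$.

### 5.1 Thermalization

Take one doublet of mass $M$. Decays and inverse decays $E\leftrightarrow W\nu_R$ give $\dot f=\gamma\,(f_{\rm eq}-f)$ for the $\nu_R$ distribution at fixed comoving momentum. Above the electroweak crossover, the charged Higgs component replaces the $W$.

Let $\Gamma=\Gamma(E\to W\nu)$, and let $r$ be the squared ratio of the boson mass to $M$. In our mass range $r<0.29$. A neutrino of momentum $p$ can form an $E$ only with a boson of energy above

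$$\omega_0=\frac{M^2(1-r)}{4p}+\frac{rp}{1-r}.$$

The rate is

$$\gamma=\frac{2\Gamma M}{(1-r)p^2}\int_{\omega_0}^\infty d\omega\,[n_B(\omega)+n_F(\omega+p)]\ \ge\ \frac{2\Gamma MT}{(1-r)p^2}\,e^{-\omega_0/T}.\tag{18}$$

As a check on the normalization, integrating the last expression against $e^{-p/T}d^3p/(2\pi)^3$ gives $\Gamma M^2TK_1(M/T)/\pi^2$. This is the thermal decay rate per volume for two spin states. Other channels only increase $\gamma$.

Put $q=p/T$, and write the Hubble rate as $H=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}$ with $g_*<140$. Define $\kappa=\Gamma/H(T=M)$. Since $f_W>0.79$, Eq. (10) gives

$$\kappa>1.6\times10^{11}\,s_\nu^2\,(M/{\rm GeV}).$$

At $T=M/5$, Eq. (18) becomes

$$\frac{\gamma}{H}\ge\frac{250\,\kappa}{q^2}\exp\left(-\frac{6.25}{q}-0.41\,q\right).\tag{19}$$

The right side has a single maximum. Its minimum on $1\le q\le10$ is therefore at an endpoint, and exceeds $0.02\,\kappa$. Thus $\gamma/H>40$ throughout this interval whenever

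$$s_\nu\ge10^{-5}\sqrt{150\ {\rm GeV}/M}.\tag{20}$$

These modes carry 97.5% of the energy of a Fermi–Dirac gas. They are in equilibrium at $T=M/5$, whatever their initial abundance.

### 5.2 The Contribution to $N_{\rm eff}$

A right-handed neutrino that decouples when the plasma has $g_s$ entropy degrees of freedom contributes $(10.75/g_s)^{4/3}$ to $\Delta N_{\rm eff}$ [10]. Later decoupling increases this value. So does any transfer of heat from the plasma to the other right-handed neutrinos. We obtain a lower bound by evaluating $g_s$ at $T=M_i/5$.

A nonrelativistic species with $g$ states and $z=m/T$ contributes $45gz^3K_3(z)/4\pi^4$ to $g_s$. For $z\ge5$ this is below 1 for a doublet and below 1.5 for a VLQ. A lighter doublet contributes at most 7, and the SM at most 106.75.

For the three neutrinos, therefore, $g_s\le114.25$, $120.25$ and $126.25$. If all three doublets satisfy Eq. (20),

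$$\Delta N_{\rm eff}\ge0.975\,(0.0428+0.0400+0.0375)>0.117 .\tag{21}$$

For degenerate doublets the first value applies three times, and the bound is 0.125.

Goldstein and Hill combine primordial abundances with CMB and BAO data and find $\Delta N_{\rm eff}<0.107$ at 95% CL [20]. Their variants with different data sets give limits between 0.088 and 0.116. Eq. (21) exceeds all of these.

Under assumptions i)–iii), the three doublets therefore cannot all satisfy Eq. (20), whatever their masses. In particular, the three-doublet scenario of [3] is excluded at every mass above 150 GeV for which these assumptions hold. This conclusion needs the recent limit; Planck data alone would not suffice.

### 5.3 Arbitrary Branching Ratios

Now let all six $s_\ell$ and $s_\nu$ be free. We require only that each doublet has a small total mixing of at least $10^{-4}$, so that it decays promptly. There are two possibilities.

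**a)** All three doublets have $s_\nu\ge10^{-5}$. They then satisfy Eq. (20), and Section 5.2 excludes the model.

**b)** Some doublet has $s_\nu<10^{-5}$. Then $s_\nu^2/(s_\ell^2+s_\nu^2)<0.01$ for that doublet. By Eq. (10), its branching ratio to neutrinos is at most 2%, and at most 1% near 1 TeV. It decays as in the Restricted Model, so the limits of [5, 6] apply to it.

At least one doublet must therefore obey the Restricted Model limit for its flavor. The weakest of these is 1045 GeV, and the 2% loss of pair signal there shifts it by only a few GeV. For a common mass $M$,

$$150\ {\rm GeV}\le M\lesssim1.04\ {\rm TeV}\quad\text{is excluded for all branching ratios.}\tag{22}$$

Every such point is excluded at 95% CL by either the cosmological or the collider data.

## 6 Conclusion

Right-handed neutrinos change the signatures of vector-like leptons, but they do not hide them in the way suggested in [3]. We have found that:

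i) The lightest neutral VLL with only neutral-current decays has a nearly degenerate charged partner. It is excluded from about 450 to 900 GeV, where [3] found no limit.

ii) For three degenerate doublets with these decays, the collider limit rises from 575 GeV to about 1060 GeV. Standard cosmology with Dirac neutrinos excludes the higher masses too.

iii) Collider and cosmological data together exclude three degenerate doublets from 150 GeV to 1.04 TeV for any branching ratios.

iv) Flavor democracy can fit all masses with a breaking of about 2%. With third-family alignment, it requires a VLL above 3.7 TeV and a VLQ above 3.0 TeV.

We have not obtained a limit for a single doublet with comparable decay rates to charged leptons and neutrinos, or for long-lived doublets. The first case needs the experimental efficiencies for events with one charged lepton, two bosons and missing momentum. It is a natural target for a dedicated search.

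## References

[1] H. Harari, H. Haut and J. Weyers, Phys. Lett. B 78 (1978) 459.

[2] F. Baspehlivan, B. Dagli, O. E. Delialioglu and S. Sultansoy, arXiv:2201.08251.

[3] B. Dağlı, S. Sultansoy and İ. Toy, "Flavor Democracy Calls for Vector Like Leptons and Quarks", arXiv:2603.05104.

[4] P. N. Bhattiprolu and S. P. Martin, Phys. Rev. D 100 (2019) 015033.

[5] ATLAS Collaboration, JHEP 05 (2025) 075, arXiv:2411.07143.

[6] CMS Collaboration, Phys. Rev. D 105 (2022) 112007, arXiv:2202.08676.

[7] R. Dermisek, J. P. Hall, E. Lunghi and S. Shin, JHEP 12 (2014) 013.

[8] "Deep Learning Searches for Vector-Like Leptons at the LHC and Electron/Muon Colliders", arXiv:2108.03926.

[9] N. Bizot and M. Frigerio, arXiv:1508.01645; "Interplay between Vector-like Lepton and Seesaw Mechanism: Oblique Corrections", arXiv:2404.19502.

[10] G. Steigman, K. A. Olive and D. N. Schramm, Phys. Rev. Lett. 43 (1979) 239; K. N. Abazajian and J. Heeck, Phys. Rev. D 100 (2019) 075027; X. Luo, W. Rodejohann and X.-J. Xu, JCAP 03 (2021) 082.

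[11] T.-H. Yeh et al., arXiv:2601.22239.

[12] J. M. Alves et al., Phys. Rept. 1057 (2024) 1.

[13] F. del Aguila, J. de Blas and M. Pérez-Victoria, Phys. Rev. D 78 (2008) 013010; J. A. Aguilar-Saavedra et al., Phys. Rev. D 88 (2013) 094010.

[14] ALEPH, DELPHI, L3, OPAL and SLD Collaborations, Phys. Rept. 427 (2006) 257.

[15] S. Thomas and J. D. Wells, Phys. Rev. Lett. 81 (1998) 34.

[16] ATLAS Collaboration, Phys. Rev. D 104 (2021) 112010, arXiv:2108.07586.

[17] CMS Collaboration, Phys. Lett. B 842 (2023) 137460, arXiv:2205.09597.

[18] GAMBIT Collaboration, arXiv:2609.12914.

[19] B. Fuks, M. Klasen, D. R. Lamprea and M. Rothering, JHEP 10 (2012) 081, and the 13 TeV tables of the LHC SUSY Cross Section Working Group.

[20] S. Goldstein and J. C. Hill, arXiv:2603.13226.
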